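\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathcal C}
\newcommand{\CM}{\mathcal M}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ga}{\hat{\mathbb G}_a}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\Spec}{Spec}

\title{Equiramified deformations of covers via unfoldings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\phi$ be a wildly ramified Galois cover of germs of curves over an algebraically
closed field. A theorem of Pries places the moduli space of equiramified deformations of
$\phi$ inside an explicit product, and bounds its dimension on both sides in terms of the
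ramification filtration. We give a short and elementary proof. The moduli space is cut out
directly in the universal unfolding of one power series, so that no embedding problem with
prescribed ramification has to be studied. We also correct the description of the factors
of the product.
\end{abstract}

\section{Introduction}

In characteristic $0$, a Galois cover of a formal disc cannot be deformed unless its branch
point moves. In characteristic $p$ this rigidity fails. For instance, if $p\nmid j$, every
coefficient in the equation $v^p-v=c_ju^{-j}+\dots+c_1u^{-1}$ can vary, subject to
$c_j\ne0$, with no effect on the branch locus or on the ramification filtration. Such
deformations are called equiramified.

Let $k$ be an algebraically closed field of characteristic $p>0$, and let $\phi$ be a wildly
ramified $I$-Galois cover of $\Spec k[[u]]$. Its ramification filtration can be refined so
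that the wild part of $\phi$ becomes a tower of $r$ irreducible elementary abelian steps.
The main theorem of Pries \cite[Thm.~4.6]{Pr} says that, when finite purely inseparable
morphisms are inverted, the equiramified deformations of $\phi$ have a fine moduli space.
This space lies in a product of $r$ moduli spaces of Artin--Schreier covers, of explicit
dimensions $n_1,\dots,n_r$, and its dimension $d_\phi$ satisfies
\[
n_r\le d_\phi\le n_1+\dots+n_r .
\]

The proof in \cite{Pr} builds the space one step of the tower at a time. Its delicate point
is that an equiramified deformation of a quotient of $\phi$ need not lift to one of $\phi$.
One has to know that the locus where it lifts is closed, and that one lift exists over the
whole of that locus. The proof also relies on a theorem of Kato \cite{Ka} and on several
results of \cite{Pr:genus}.

\paragraph{Results.}
We prove the theorem by constructing the moduli space first, with no reference to the tower.
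Write $\phi$ as $u=f(y)$ and let $d$ be the order of vanishing of $f'$. By Newton's method,
each deformation of $\phi$ has a unique equation
\[
u=f(y)+t_0+t_1y+\dots+t_{d-1}y^{d-1}.
\]
To be Galois and to be equiramified are closed conditions on the $t_i$. This gives the
moduli space and its universal family (Theorem~\ref{Trep}). Over reduced bases it does so
even before purely inseparable morphisms are inverted.

The tower is then needed only to supply functions on this space. Each step supplies $n_i$
Artin--Schreier coefficients. Together these separate points, and the last $n_r$ of them
can be varied freely. The embedding and both bounds follow (Theorem~\ref{Tmain}). The tools
are standard facts on complete local rings, the additive Hilbert Theorem 90, and Chapter~IV
of \cite{Se}. No result of \cite{Pr}, \cite{Pr:genus} or \cite{Ka} is used.

One detail of the statement must be corrected. In \cite{Pr}, the $i$th factor of the product
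is identified with the quotient of $\Ga^{n_i}$ by a finite group of scalars. It is in fact
$\Ga^{n_i}$ itself. We prove the theorem with these factors, and show that it is false with
the quotients. The deformation functor, the category and the bounds are those of \cite{Pr}.

\paragraph{Outline.}
Section~\ref{Scovers} fixes notation and recalls the Artin--Schreier equations for one step
of a tower. In Section~\ref{Sunfold} we construct the moduli space. In Section~\ref{Stower}
we embed it in the product, compare the argument with earlier work, and give the example
that forces the correction.

\section{Galois covers of a formal disc}\label{Scovers}

A \emph{base ring} is a complete Noetherian local $k$-algebra $(R,\mm)$ with residue field
$k$. Spectra of base rings, with local $k$-morphisms, form the category $\hat\C$. Products
are taken in $\hat\C$, and $\Ga=\Spec k[[t]]$. A \emph{Frobenius extension} of a reduced
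base ring $R$ is a ring $R^{1/p^N}$. It is a base ring finite over $R$, and is a normal
domain if $R$ is. We write $R((u))=R[[u]][1/u]$. A \emph{$G$-Galois algebra} over a ring $K$
is the ring of a $G$-torsor over $\Spec K$, connected or not.

\subsection{Ramification of the cover}\label{Sram}

Let $\phi$ be given by a Galois extension $k[[u]]\subset B_0=k[[y_0]]$ with group
$I=P\rtimes\mu_m$, where $P$ is a $p$-group and $p\nmid m$. Then $B_0^P=k[[x]]$ with
$x^m=u$. Fix a generator $\gamma$ of $\mu_m$ and write $\gamma x=\zeta x$.

\paragraph{The reduced filtration.}
Refine the filtration of $P$ by ramification groups to a chain
\[
P=A_1\supset A_2\supset\dots\supset A_{r+1}=1
\]
of $\mu_m$-stable subgroups, with each $A_i/A_{i+1}$ an irreducible $\FF_p[\mu_m]$-module.
Let $\sigma_i$ be the upper jump of the elements of $A_i\setminus A_{i+1}$. The lower
ramification groups satisfy $[P,I_j]\subset I_{j+1}$ for $j\ge1$ \cite[IV, Prop.~10]{Se}.
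So $A_i$ is normal in $I$, and $P$ acts trivially on $A_i/A_{i+1}$. Let $\phi_i$ be the
quotient of $\phi$ by $A_{i+1}$. The upper numbering passes to quotients
\cite[IV, Prop.~14]{Se}. Hence $\sigma_i$ is the last upper jump of $\phi_i$, and
$A_i/A_{i+1}$ lies in its last nontrivial ramification group.

We write $A=A_r$ and $\sigma=\sigma_r$ for the top step, and $\bar\phi$ for the quotient of
$\phi$ by $A$. Whatever is proved for $(\phi,A,\sigma)$ applies to each
$(\phi_i,A_i/A_{i+1},\sigma_i)$.

\paragraph{Conductors.}
Let $K=k'((u))$ with $k'$ algebraically closed, and let $\Gamma_K^\nu$ be the upper
ramification subgroups of its absolute Galois group. A finite \'etale $K$-algebra has
\emph{conductor at most $c$} if $\Gamma_K^\nu$ fixes its geometric points for all $\nu>c$.
We use two facts from \cite[IV, \S\S1--3]{Se}.

\begin{itemize}
\item[(R1)] Let $L/K$ be a Galois field extension of conductor at most $c$, with Herbrand
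function $\Psi$. Then $\Gamma_K^\nu=\Gamma_L^{\Psi(\nu)}$ for $\nu>c$. So a finite \'etale
$L$-algebra has conductor at most $c$ over $K$ if and only if it has conductor at most
$\Psi(c)$ over $L$.
\item[(R2)] If $h\in K$ has a pole of order $\ell$ prime to $p$, then $v^p-v=h$ defines a
field extension whose jump, and hence conductor, is $\ell$.
\end{itemize}

Let $E$ be an $R((u))$-algebra. Its \emph{closed fibre} is $E/\mm E$. If $R$ is a domain,
its \emph{generic fibre} is $E\otimes_{R((u))}k'((u))$, where $k'$ is an algebraic closure
of the fraction field of $R$.

\subsection{Standard forms}\label{Sstandard}

Tensor products with $A$ are over $\FF_p$. Groups act on them diagonally, with $I$ acting on
$A$ by conjugation. Let $\wp(\tau\otimes h)=\tau\otimes(h^p-h)$, and put
\[
V(R)=\bigl(A\otimes R((x))\bigr)^{\mu_m}.
\]
An element of $A\otimes R((x))$ is \emph{standard} if it involves only powers $x^{-\ell}$
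with $\ell>0$ and $p\nmid\ell$. Its \emph{degree} is its degree in $x^{-1}$.

\begin{definition}\label{DW}
Let $W\subset V(k)$ be the $k$-vector space of standard elements of degree at most
$m\sigma$. Let $\CM_{A,\sigma}$ be the completion of the affine space $W$ at $0$, so that
$\CM_{A,\sigma}(R)=W\otimes_k\mm$. Let $q=p^a=|A|$, choose $s$ such that $\zeta^s$ is an
eigenvalue of $\gamma$ on $A\otimes k$, and put
\[
n(A,\sigma)=\#\{\ell\ge1 : q\nmid\ell,\ \ \ell/\gcd(\ell,q)\le m\sigma,\ \
\ell\equiv s \bmod m\}.
\]
\end{definition}

This is the integer of \cite[Def.~3.9]{Pr}, where $s$ is called $s_\iota$.

\begin{lemma}\label{Lstandard}
\emph{(i)} Let $R$ be a reduced base ring. A class in $V(R)/\wp V(R)$ has at most one
standard representative, and it has one after a Frobenius extension.

\emph{(ii)} $\CM_{A,\sigma}\simeq\Ga^{n(A,\sigma)}$.
\end{lemma}

\begin{proof}
(i) If $\wp\beta$ has a pole, the order of the pole is divisible by $p$. This gives
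uniqueness. By Hensel's lemma $\wp$ is onto on $R[[x]]$, and
$cx^{-p\ell}=c^{1/p}x^{-\ell}+\wp(c^{1/p}x^{-\ell})$. So after a Frobenius extension any
$\alpha\in V(R)$ equals $\alpha'+\wp\beta$ with $\alpha'$ standard. Averaging over $\mu_m$
makes $\alpha'$ and $\beta$ invariant.

(ii) A term $\alpha_\ell x^{-\ell}$ with $\alpha_\ell\in A\otimes k$ is invariant exactly
when $\gamma\alpha_\ell=\zeta^\ell\alpha_\ell$. As $A$ is irreducible, $\gamma$ has $a$
simple eigenvalues, which Frobenius permutes cyclically. Thus $\zeta^\ell$ is an eigenvalue
if and only if $p^e\ell\equiv s\bmod m$ for some $0\le e<a$, and $e$ is then unique. The map
$\ell\mapsto p^e\ell$ is a bijection from the exponents occurring in $W$ to the set counted
by $n(A,\sigma)$.
\end{proof}

By Artin--Schreier theory, $V(R)/\wp V(R)$ is the group of $\mu_m$-invariant classes of
$A$-Galois algebras over $R((x))$. So, up to Frobenius extensions, $\CM_{A,\sigma}$
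classifies those with trivial closed fibre and conductor at most $m\sigma$. This is the
moduli problem of \cite[Def.~3.2]{Pr}, which gives the factors of the product in the main
theorem.

\subsection{Equations for covers with a given quotient}\label{Switt}

The following construction is essentially due to Witt \cite{Wi}. A $G$-Galois algebra $E$
contains an element of trace $1$. It follows that $H^i(G,A\otimes E)=0$ for $i>0$, for any
action of $G$ on $A$ \cite[XII, \S\S1--2]{CE}.

Let $L$ be an $I/A$-Galois algebra over a $k$-algebra $K$. Since $H^2(I/A,A\otimes L)=0$,
the inflation--restriction sequence shows that $\tau\mapsto\tau\otimes1$ extends from $A$ to
a cocycle $c\colon I\to A\otimes L$. The cocycle $\wp c$ vanishes on $A$, and
$H^1(I/A,A\otimes L)=0$. So there is $b\in A\otimes L$ with
\[
\wp c_g=gb-b\qquad(g\in I).
\]
Fix such a pair $(c,b)$ and let $V=(A\otimes L)^I$. For $\alpha\in V$, define
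\[
E_\alpha=L[v]/(\wp v-b-\alpha),\qquad gv=v+c_g .
\]
Here $v=\sum\tau_i\otimes v_i$ for a basis $\tau_1,\dots,\tau_a$ of $A$, and $L[v]$ means
$L[v_1,\dots,v_a]$. The second formula extends the action of $I$ from $L$ to $L[v]$ because
$c$ is a cocycle, and this action fixes $\wp v-b-\alpha$. The subgroup $A$ acts by
translations. Hence $E_\alpha$ is $A$-Galois over $L$ and $I$-Galois over $K$.

\begin{lemma}\label{Lwitt}
Let $E$ be an $I$-Galois algebra over $K$ with $E^A=L$. There is $v\in A\otimes E$ with
$gv=v+c_g$ for all $g$. As $v$ runs over all such elements, $\alpha=\wp v-b$ runs over one
class $[E]\in V/\wp V$, and $E\simeq E_\alpha$ for each such $\alpha$.
\end{lemma}

\begin{proof}
The element $v$ exists since $H^1(I,A\otimes E)=0$. It is unique up to $(A\otimes E)^I=V$,
and $\wp v-b$ is invariant. The resulting map $E_\alpha\to E$ is a map of torsors, hence an
isomorphism.
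\end{proof}

Below we always have $K=R((u))$ and $L^P=R((x))$. Then $V=V(R)$, because $P$ acts trivially
on $A$.

\begin{lemma}\label{Lcond}
Suppose that $K=k'((u))$ with $k'$ algebraically closed, that $L$ is a field with
$L^P=k'((x))$, and that $E_\alpha$ has conductor at most $\sigma$. Let $\beta\in V$ be
standard. Then $E_{\alpha+\beta}$ has conductor at most $\sigma$ if and only if
$\deg\beta\le m\sigma$.
\end{lemma}

\begin{proof}
Embed $L$ in a separable closure of $K$. For $\nu>\sigma$, the group $\Gamma_K^\nu$ fixes
$L$ and the solutions of $\wp v=b+\alpha$. So it fixes the solutions of
$\wp v=b+\alpha+\beta$ if and only if it fixes those of $\wp v=\beta$. By (R1),
$\Gamma_K^\nu=\Gamma_{k'((x))}^{m\nu}$. Now apply (R2) to the nonzero components of $\beta$
in a basis of $A$.
\end{proof}

\section{Deformations via an unfolding}\label{Sunfold}

The tower plays no part in this section, and $P$ may be trivial.

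\subsection{The deformation functors}\label{Sfunctor}

A \emph{lift} of $\phi$ to a base ring $R$ is a finite $R[[u]]$-algebra $B$, flat over $R$,
together with a $k[[u]]$-isomorphism $B/\mm B\simeq B_0$. By Nakayama's lemma and flatness,
$B=R[[y]]$ for any $y$ that reduces to a uniformizer of $B_0$. A \emph{deformation} is a
lift with an action of $I$ by $R[[u]]$-automorphisms that reduces to the action on $B_0$.
Isomorphisms must respect all of these data.

We recall how quotients are formed; compare \cite{Sa}. Let $B$ be a deformation, let $H$ be
a normal subgroup of $I$, and put $z=\prod_{h\in H}hy$. By Weierstrass division, $B$ is free
over $R[[z]]$ with basis $1,y,\dots,y^{|H|-1}$. Suppose $Q(y)$ is $H$-invariant, where
$Q\in R[[z]][T]$ has degree less than $|H|$. Then $Q(T)-Q(y)$ has the $|H|$ roots $hy$.
Their differences are nonzero modulo $\mm$, so are not zero divisors. Hence $Q$ is constant,
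and $B^H=R[[z]]$. Thus $B^H$ is a deformation of the quotient of $\phi$ by $H$, its
formation commutes with base change, and $B^I=R[[u]]$.

\begin{definition}
A deformation $B$ is \emph{equiramified} if it is unramified away from $u=0$ and totally
ramified over each generic point of $u=0$. That is, $B[1/u]$ is $I$-Galois over $R((u))$,
and each geometric generic fibre of $\Spec B/uB\to\Spec R$ is one point. Let $F_\phi(R)$ be
the set of isomorphism classes of equiramified deformations over $R$.
\end{definition}

Both conditions pass from $B$ to $B^H$. Lemma~\ref{Lroot} will show that an equiramified
deformation stays so after base change.

Call a morphism of $\hat\C$ a \emph{purely inseparable cover} if it is finite, surjective
and radicial. Following \cite[\S3.3]{Pr}, let $\C'$ be obtained from $\hat\C$ by inverting
these covers, and let $F'_\phi$ be the functor of equiramified deformations defined over,
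and compared over, such covers. The covers are stable under composition and base change. Two
morphisms from a reduced scheme that agree after composition with a cover are equal. The
calculus of fractions therefore gives
\begin{equation}\label{Elim}
\operatorname{Hom}_{\C'}(\Spec R,M)=\varinjlim M(R'),\qquad
F'_\phi(R)=\varinjlim F_\phi(R'),
\end{equation}
where the limits are over purely inseparable covers $\Spec R'\to\Spec R$. Those with $R'$
reduced are cofinal. Covers are homeomorphisms, so objects isomorphic in $\C'$ have the same
Krull dimension.

\subsection{The equiramified condition}

For a deformation $B=R[[y]]$, let $w\in R[y]$ be the Weierstrass polynomial of
\[
\Delta=u\prod_{g\ne1}(gy-y).
\]
Its formation commutes with base change.

\begin{lemma}\label{Lroot}
\emph{(i)} The set of points of $\Spec R$ over which $w$ has only one geometric root is
closed. It is all of $\Spec R$ if and only if $B$ is equiramified.

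\emph{(ii)} Suppose $R$ is a domain and $B$ is equiramified. After a Frobenius extension,
$y$ can be chosen so that $u\in y^{|I|}R[[y]]^*$. The generic fibre of $B[1/u]$ is the field
$k'((y))$, and it has the same ramification filtration as $\phi$.
\end{lemma}

\begin{proof}
(i) Write $\deg w=p^en$ with $p\nmid n$, and write the coefficient of $y^{p^e(n-1)}$ in $w$
as $-n\epsilon$, with $\epsilon\in\mm$. At a point of $\Spec R$, there is only one root
exactly when
\begin{equation}\label{Eroot}
w=(y^{p^e}-\epsilon)^n
\end{equation}
holds at that point. This is a closed condition.

The locus $\Delta=0$ in $\Spec B$ is $\Spec R[y]/(w)$. As a set, it is the union of the
ramification locus and the locus $u=0$, and the latter maps onto $\Spec R$. If $B$ is
equiramified, this union is the locus $u=0$. So $w$ has one root over each generic point,
and hence over every point. Conversely, if $w$ has one root over every point, the union must
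equal the locus $u=0$, and its geometric fibres are single points. So $B$ is equiramified.

(ii) Now \eqref{Eroot} holds in $R[y]$. Replace $R$ by $R^{1/p^e}$ and $y$ by
$y-\epsilon^{1/p^e}$. Then $\Delta$ is a unit times a power of the prime element $y$. So the
same is true of its factors $u$ and $gy-y$, and the exponents can be read off modulo $\mm$.
In particular $u\in y^{|I|}R[[y]]^*$. Hence $B\otimes_{R[[u]]}k'[[u]]=k'[[y]]$, as both
sides have basis $1,\dots,y^{|I|-1}$. Finally, $gy-y$ has the same valuation in $k'[[y]]$ as
in $B_0$.
\end{proof}

\subsection{A moduli space for equiramified deformations}

Write $u=f(y_0)$ with $f\in k[[T]]$. Since $\phi$ is separable, $f'$ vanishes to a finite
order $d$. For $t=(t_0,\dots,t_{d-1})$, let $f_t(T)=f(T)+\sum_{i<d}t_iT^i$.

\begin{lemma}\label{Lnewton}
Let $B$ be a lift of $\phi$ to $R$, and let $g\in I$. There is a unique pair $(y_g,t(g))$,
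with $y_g\in B$ reducing to $gy_0$ and $t(g)\in\mm^{\oplus d}$, such that
$u=f_{t(g)}(y_g)$.
\end{lemma}

\begin{proof}
The pair $(gy_0,0)$ is a solution modulo $\mm$. Let $(y,t)$ be a solution modulo $\mm^n$,
with $n\ge1$. Add $\eta\in\mm^nB$ to $y$ and $\delta_i\in\mm^n$ to $t_i$. Modulo
$\mm^{n+1}B$, this changes $f_t(y)$ by
\[
f'(gy_0)\,\eta+\sum_{i<d}\delta_i\,(gy_0)^i\ \in\ (\mm^n/\mm^{n+1})\otimes_kB_0 .
\]
Since $gy_0$ is a uniformizer and $f'(gy_0)$ has valuation $d$, this formula defines a
$k$-linear bijection $B_0\oplus k^d\to B_0$. So each solution modulo $\mm^n$ lifts to
exactly one solution modulo $\mm^{n+1}$. Pass to the limit.
\end{proof}

\begin{theorem}\label{Trep}
Deformations of $\phi$ have no nontrivial automorphisms. There is a reduced closed subscheme
$\CM_\phi\subset\Ga^d$ with $F_\phi(R)=\CM_\phi(R)$, functorially in reduced base rings $R$.
Consequently $\CM_\phi$ represents $F'_\phi$ in $\C'$.
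\end{theorem}

\begin{proof}
By Lemma~\ref{Lnewton} with $g=1$, each lift is isomorphic, in exactly one way, to exactly
one of the lifts $B_t=R[[y]]$ given by $u=f_t(y)$, where $y$ reduces to $y_0$. So $\Ga^d$
represents the functor of lifts, and lifts have no nontrivial automorphisms.

Suppose an $R[[u]]$-automorphism of $B_t$ reduces to $g\in I$. Applying it to $u=f_t(y)$
shows that it sends $y$ to $y_g$ and that $t(g)=t$. Conversely, if $t(g)=t$, then
$y\mapsto y_g$ is such an automorphism. Being unique, these automorphisms obey the group law
of $I$ when they all exist. Also by uniqueness, $t(g)$ commutes with base change. So the
equations $t(g)=t$, for $g\in I$, define a closed subscheme $D\subset\Ga^d$ that represents
the functor of deformations.

Let $\CM_\phi\subset D$ be the closed set given by Lemma~\ref{Lroot}(i) for the universal
deformation, with its reduced structure. For reduced $R$, a point of $D(R)$ is equiramified
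if and only if it lies in $\CM_\phi(R)$. The last claim follows from \eqref{Elim}.
\end{proof}

\begin{example}\label{Etame}
For the tame cover $u=x^m$ we have $f_t=T^m+t_{m-2}T^{m-2}+\dots+t_0$. The roots of $f_t$
sum to $0$ and $p\nmid m$. So if there is only one root, then $t=0$. The moduli space is
therefore a point. It follows that $B^P$ is the constant deformation $R[[x]]$ for every
$\phi$, every reduced $R$, and every $B\in F_\phi(R)$.
\end{example}

\section{Coordinates from the tower}\label{Stower}

\subsection{Deformations with a given quotient}

Assume $P\neq1$. Take the universal deformation over $\CM_{\bar\phi}$, invert $u$, and
choose a pair $(c,b)$ for the resulting $I/A$-Galois algebra as in Section~\ref{Switt}.
After adding an element of $V(k)$ to $b$, we may assume that $B_0[1/u]$ has class $0$ with
respect to the reduction of $(c,b)$ at the closed point.

Let $R$ be reduced and $B\in F_\phi(R)$. By Theorem~\ref{Trep}, $B^A$ is a pullback of the
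universal deformation of $\bar\phi$ in exactly one way. So $L=B^A[1/u]$ inherits a pair
$(c,b)$. Lemma~\ref{Lwitt} and Example~\ref{Etame} now attach to $B[1/u]$ a class in
$V(R)/\wp V(R)$. This class commutes with base change and vanishes modulo $\mm$.

After a Frobenius extension, the class has a unique standard representative $\alpha$, whose
coefficients lie in $\mm$. Whenever $\alpha$ exists over $R$, define
\[
\lambda(B)=\text{the sum of the terms of $\alpha$ of degree at most $m\sigma$}
\ \in\ \CM_{A,\sigma}(R).
\]
This also commutes with base change. To vary $\lambda(B)$, we need to fill in the puncture
of certain Galois algebras.

\begin{lemma}\label{Lfill}
Let the base ring $R$ be a domain, let $G$ be an elementary abelian $p$-group, and let $E$
be a $G$-Galois algebra over $R((z))$. Suppose that the closed fibre of $E$ is a field with
no jump other than $j$, and that the generic fibre has conductor at most $j$. Then, after a
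Frobenius extension, $E=R((y))$ with $z\in y^{|G|}R[[y]]^*$.
\end{lemma}

\begin{proof}
We use induction on $|G|$, the case $G=1$ being clear. Let $H\subset G$ have index $p$. Then
$E^H$ has an equation $v^p-v=h$, and after a Frobenius extension we may take $h\in R((z))$
standard. By (R2), $h$ has degree at most $j$ and its reduction has degree $j$. So
$p\nmid j$ and $h\in z^{-j}R[[z]]^*$. Units of $R[[z]]$ have $j$th roots. After multiplying
$z$ by a unit, we may thus assume $h=z^{-j}$.

The equation now has coefficients in $k$. Hence $E^H=R((z_1))$ with
$z\in z_1^pk[[z_1]]^*$. The Herbrand function of $v^p-v=z^{-j}$ fixes $j$. By (R1), and
because the lower numbering passes to subgroups, the hypotheses hold for the $H$-Galois
algebra $E$ over $R((z_1))$.
\end{proof}

\begin{proposition}\label{Pstep}
Let the base ring $R$ be a normal domain. Let $B\in F_\phi(R)$, with $\lambda(B)$ defined
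over $R$.

\emph{(i)} If $B'\in F_\phi(R)$ satisfies $B'^A\simeq B^A$, and $\lambda(B')$ is defined
over $R$ and equals $\lambda(B)$, then $B'\simeq B$.

\emph{(ii)} Let $\beta\in\CM_{A,\sigma}(R)$. After a Frobenius extension, there is
$B'\in F_\phi(R)$ with $B'^A\simeq B^A$ and $\lambda(B')=\lambda(B)+\beta$.
\end{proposition}

\begin{proof}
Let $L=B^A[1/u]$ and write $B[1/u]=E_\alpha$ with $\alpha$ standard. By
Lemma~\ref{Lroot}(ii), the generic fibre of $E_\alpha$ is a field of conductor $\sigma$.
Since $R[[y]]$ is normal, $B$ is the integral closure of $R[[u]]$ in $E_\alpha$.

(i) The same remarks apply to $B'[1/u]=E_{\alpha'}$. Lemma~\ref{Lcond}, applied to the
generic fibres, gives $\deg(\alpha'-\alpha)\le m\sigma$. As $\lambda(B')=\lambda(B)$, this
forces $\alpha'=\alpha$. Taking integral closures gives an equivariant isomorphism
$B\to B'$ over $R[[u]]$. Modulo $\mm$ it is an automorphism of $B_0$ over $k[[u]]$ that
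commutes with $I$, that is, a central element $g\in I$. Composing with $g^{-1}$ gives an
isomorphism of deformations.

(ii) By Lemma~\ref{Lroot}(ii) we may assume that $B^A=R[[z]]$ and
$u\in z^{|I/A|}R[[z]]^*$, so that $L=R((z))$. The generic fibre of $L$ has the same Herbrand
function $\Psi$ as $\bar\phi$. Let $j$ be the last lower jump of $\phi$. It is the only
jump of $B_0$ over $B_0^A$, so $j=\Psi(\sigma)$ by transitivity of Herbrand functions
\cite[IV, Prop.~15]{Se}.

Consider $E_{\alpha+\beta}$. Its closed fibre is that of $E_\alpha$, namely $B_0[1/u]$. Its
generic fibre has conductor at most $\sigma$ over $k'((u))$ by Lemma~\ref{Lcond}, hence at
most $j$ over $k'((z))$ by (R1). By Lemma~\ref{Lfill}, after a Frobenius extension,
$E_{\alpha+\beta}=R((y))$ with $u\in y^{|I|}R[[y]]^*$.

Let $B'=R[[y]]$. It is the integral closure of $R[[u]]$ in $E_{\alpha+\beta}$. So it is
stable under $I$, and $B'^A=B^A$. Likewise $B'/\mm B'=k[[y]]$ is the integral closure of
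$k[[u]]$ in $B_0[1/u]$, which is $B_0$. Thus $B'$ is a deformation. It is equiramified,
since $B'[1/u]=E_{\alpha+\beta}$ and the locus $u=0$ is the section $y=0$. Its class has
standard representative $\alpha+\beta$.
\end{proof}

\subsection{The embedding and the bounds}

Let $\CM_i=\CM_{A_i/A_{i+1},\sigma_i}$ and $n_i=n(A_i/A_{i+1},\sigma_i)$, as in
Definition~\ref{DW}. By Lemma~\ref{Lstandard}, $\CM_i\simeq\Ga^{n_i}$.

\begin{theorem}\label{Tmain}
Let $\phi$ be a wildly ramified $I$-Galois cover of normal irreducible germs of $k$-curves,
with reduced filtration $A_1\supset\dots\supset A_r$ and upper jumps
$\sigma_1,\dots,\sigma_r$. Then $F'_\phi$ is represented in $\C'$ by a closed subscheme $Z$
of $\CM_1\times\dots\times\CM_r$. Moreover $Z=\bar Z\times\CM_r$ for a nonempty closed
subscheme $\bar Z$ of $\CM_1\times\dots\times\CM_{r-1}$. The Krull dimension $d_\phi$ of $Z$
satisfies
\[
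n_r\le d_\phi\le\sum_{i=1}^rn_i ,
\]
and so does the dimension of each irreducible component of $Z$.
\end{theorem}

The proof uses one general remark.

\begin{lemma}\label{Lmono}
Let $h\colon M\to N$ be a morphism in $\hat\C$. Suppose $M(R)\to N(R)$ is injective whenever
the base ring $R$ is a normal domain. Then $h$ is finite and radicial.
\end{lemma}

\begin{proof}
A complete Noetherian local domain has finite, local normalization. So each object of
$\hat\C$ is covered by normal integral objects, namely the normalizations of its components.
Apply this to the closed fibre of $h$. Each such point of $M(R)$ has the same image in
$N(R)$ as the constant point, so it is constant. Hence the closed fibre is Artinian, and $h$
is finite by Nakayama's lemma for complete rings. Next apply it to $M\times_NM$, which now
lies in $\hat\C$. The two projections agree on each normalization. So the diagonal is
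surjective, which means that $h$ is radicial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
For an equiramified deformation $B$ of $\phi$, let $\lambda_i(B)$ be the invariant $\lambda$
of the deformation $B^{A_{i+1}}$ of $\phi_i$. Write $\CM_\phi=\Spec S$. Choose
$S'=S^{1/p^N}$ over which all the $\lambda_i$ of the universal deformation are defined. They
form a morphism
\[
\Lambda=(\lambda_1,\dots,\lambda_r)\colon\Spec S'\longrightarrow
\CM_1\times\dots\times\CM_r .
\]

Let $R$ be a normal domain, and suppose two homomorphisms $S'\to R$ have the same image
under $\Lambda$. Let $B$ and $B'$ be the corresponding deformations. By
Example~\ref{Etame}, $B^{A_1}\simeq B'^{A_1}$. By Proposition~\ref{Pstep}(i) for $\phi_i$,
if $B^{A_i}\simeq B'^{A_i}$ then $B^{A_{i+1}}\simeq B'^{A_{i+1}}$. So $B\simeq B'$. The two
homomorphisms therefore agree on $S$, and hence on $S'$ because $R$ is reduced.

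By Lemma~\ref{Lmono}, $\Lambda$ is finite and radicial. Let $Z$ be its image, a reduced
closed subscheme. Both arrows in
\[
\CM_\phi\longleftarrow\Spec S'\longrightarrow Z
\]
are purely inseparable covers. By Theorem~\ref{Trep}, $Z$ represents $F'_\phi$ in $\C'$.
Note that $Z$ contains the point $(\lambda_i(B))_i$ for every equiramified $B$ over a
reduced $R$, since the classifying map $S\to R$ extends to $S'\to R^{1/p^N}$.

Let $\bar Z=\Spec\bar S$, with $\bar S\subset S'$, be the scheme-theoretic image of
$(\lambda_1,\dots,\lambda_{r-1})$. Then $Z\subset\bar Z\times\CM_r=\Spec\bar S[[\xi]]$,
where $\xi=(\xi_1,\dots,\xi_{n_r})$ are linear coordinates on $\CM_r$. Let $\Spec R$ be the
normalization of a component of $\Spec S'$. Apply Proposition~\ref{Pstep}(ii) over the
normal domain $R[[\xi]]$, to the pullback of the universal deformation and to
$\beta=\xi-\lambda_r$. It shows that the $R[[\xi]]$-point
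$(\lambda_1,\dots,\lambda_{r-1},\xi)$ lies in $Z$. So if a series in $\bar S[[\xi]]$
vanishes on $Z$, its coefficients vanish in each such $R$. They are then zero, as $S'$ is
reduced. Hence $Z=\bar Z\times\CM_r$.

Each component of $\bar Z$ has dimension between $0$ and $n_1+\dots+n_{r-1}$, and taking the
product with $\CM_r$ adds $n_r$. This gives the bounds.
\end{proof}

\begin{remark}
The tower and the integers $n_i$ come from \cite{Pr}. So does the idea of modifying the top
step by an $A$-cover of bounded conductor: Lemmas~\ref{Lwitt} and \ref{Lcond} are forms of
the Galois action and the conductor estimate that \cite{Pr} takes from \cite{Pr:genus}.
Lemma~\ref{Lnewton} is the one-variable case of the classical argument for versal
unfoldings; see \cite{Ng,GP} for unfoldings in characteristic $p$. Fried and M\'ezard
\cite{FM} use the series $f$ to study covers that need not be Galois. It is also classical
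to locate equivariant deformations inside the space of all deformations; see for example
\cite{Ek}. What is added here is the use of these devices to obtain $\CM_\phi$ in advance,
which reduces the embedding to the injectivity statement of Proposition~\ref{Pstep}(i).

Harbater \cite{Ha} and Tonini and Yasuda \cite{TY} construct infinite-dimensional moduli of
torsors on the punctured disc, by induction on the group and with no bound on the
ramification. For filling in the puncture of a family, as in Lemma~\ref{Lfill}, compare
\cite{TY2}. Parameter spaces with fixed ramification are constructed in \cite{Pr:deg} for
$P=\ZZ/p$ and in \cite{OP} for cyclic $P$.
\end{remark}

\subsection{Example: the action of scalars}\label{Sexample}

In \cite[Def.~3.10]{Pr}, the $i$th factor is taken to be $\Ga^{n_i}/\FF_{q_i}^*$, where
$q_i=|A_i/A_{i+1}|$. The quotient arises from counting the substitution $v\mapsto\theta v$,
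for $\theta\in\FF_{q_i}^*$, as an isomorphism of Artin--Schreier covers. For $\theta\ne1$
this substitution does not commute with the Galois action. By Theorem~\ref{Tmain}, $Z$ maps
finitely onto a closed subscheme of dimension $d_\phi$ in the product of these quotients.
However, it can happen that no subscheme of that product represents $F'_\phi$.

Let $p=3$ and let $\phi$ be the cover $v^3-v=u^{-2}$. Here $m=r=1$ and $n_1=2$. By
Theorem~\ref{Tmain}, $F'_\phi$ is represented by $\Ga^2=\Spec k[[s,t]]$. The quotient
$\Ga^2/\FF_3^*$ is the spectrum of $Q=k[[X^2,XY,Y^2]]$, and it has no proper subscheme of
dimension $2$. It remains to see that it is not isomorphic to $\Ga^2$ in $\C'$.

A universal homeomorphism of perfect schemes is an isomorphism \cite[Lemma~3.8]{BS}. So an
isomorphism in $\C'$ would identify the perfect closures of $Q$ and $k[[s,t]]$. For large
$N$, the elements $X^2$, $XY$ and $Y^2$ would then lie in the factorial ring
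$k[[s,t]]^{1/3^N}$, in which all units are squares. There $X^2$ and $Y^2$ are coprime, since
their only common zero is the closed point, and their product is a square. So $X^2$ would be
a square, and $X$ would lie in the perfect closure of $Q$. This is impossible, because $Q$
contains no odd power of $X$.

\end{document}
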